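\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Hierarchical Quantum Oscillators at the Critical Point]
{Hierarchical Quantum Anharmonic Oscillators: A Short Proof of Critical Point Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{82B27; 82B10}
\keywords{Hierarchical model; Matsubara functions; skeleton inequality; maximum principle}

\begin{abstract}
A short proof is given of the theorem of Albeverio, Kondratiev, Kozak and Kozitsky on the critical point convergence of
Matsubara functions in a hierarchical model of quantum anharmonic oscillators. The problem is reduced to one
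differential inequality for the inverse susceptibility. The reduction uses an approximate Wick rule, which is derived
from the Griffiths inequalities by a maximum principle. The proof also yields a rate of convergence and an explicit
range of parameters, in which the anharmonicity need not be small.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider one-dimensional quantum particles of reduced mass $\mm$, labelled by $l\in\mathbb{N}_0=\{0,1,\dots\}$, with
momenta $\mathfrak{p}_l$, displacements $\mathfrak{q}_l$ and the formal Hamiltonian
\[
H=\sum_l\left[\frac{1}{2\mm}\mathfrak{p}_l^2+\frac a2\mathfrak{q}_l^2+b\mathfrak{q}_l^4\right]
-\frac12\sum_{l,l'}J_{ll'}\mathfrak{q}_l\mathfrak{q}_{l'},\qquad a\in\mathbb{R},\quad b>0 .
\]
The couplings $J_{ll'}>0$ decay as the power $-1-\delta$ of a hierarchical distance, and $0<\delta<1/2$. The
fluctuations in a hierarchical block $\Lambda$ are measured by the operators
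$|\Lambda|^{-(1+\alpha)/2}\sum_{l\in\Lambda}\mathfrak{q}_l$. Albeverio, Kondratiev, Kozak and Kozitsky
\cite[Section 2]{AKKK} proved that, for suitable $a$, $b$, $\mm$, the model has a critical inverse temperature
$\beta_*$. At $\beta_*$, the Matsubara functions of the operators with $\alpha=\delta$ tend to the moments of a single
Gaussian variable as the block grows. For $\beta<\beta_*$, they tend to zero for every $\alpha>0$. The aim of this
article is to prove that result (Theorem \ref{main}) by simpler means.

Hierarchical ferromagnets go back to Dyson \cite{Dy}, and their Gaussian critical behaviour was established by Bleher
and Sinai \cite{BS}. The quantum model was investigated in \cite{AKK1,AKK2} before the appearance of \cite{AKKK}, which
contains the only proof of the theorem known to us. That proof is an induction over the hierarchy levels, of the kind
used for classical spins in \cite{Ko}. It propagates coupled bounds on the second and fourth Ursell functions from a
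small initial value of the latter, and traps $\beta_*$ in a nested sequence of sets. It calls on the Lee--Yang theorem,
on Shlosman's theorem on the signs of Ursell functions \cite{Sh}, on a further inequality for the fourth Ursell
function, and on a compactness argument. None of these is needed below.

Our argument runs as follows. The error in Wick's rule is bounded by a tree diagram with one quartic vertex (Lemma
\ref{wick}). In \cite{AKKK} such a bound is applied to a single oscillator, in order to start the induction. We apply
it to the whole block. Since all sites of a block are equivalent, the diagram is then expressed through the two-point
function of the fluctuation operator itself, with a prefactor $1/|\Lambda|$ (Corollary \ref{block}). This two-point
function differs by a bounded amount from $u/\beta$, where $u$ is the susceptibility (Lemma \ref{flat}). So $u$ is the
only quantity to be followed. We switch the interaction on level by level and let $s\in(0,1]$ be the part of it that is
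still missing. As long as $u=O(1/s)$, we find
\[
1-O(s^{1/\delta-2})\le \frac{\rm d}{{\rm d}s}\,\frac1u\le1 .
\]
For $\delta<1/2$ the error vanishes as $s\to0$, whatever the value of $b$. The critical point is the first $\beta$ at
which $su\ge1$ for all $s$. Integration shows that $su\to1$ there (Lemma \ref{crit}), and Wick's rule gives all the
higher functions.

The ingredients have the following origins. The interpolation between consecutive levels is taken from \cite{AKKK}, as
are the uses of a sum rule and of integration by parts in the constant mode. Lemma \ref{wick} is known in substance. Its
left half is the Gaussian inequality of Lebowitz and Newman \cite{Le,Ne}. Its right half is a many-point form of the
first skeleton inequality of Brydges, Fr\"ohlich and Sokal \cite{BFSo}; compare also \cite[Proposition 12.1]{Ai}. We
prove it in full, using the deformed measures of \cite{BFSp,BFSo} and a maximum principle in place of their sums over
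random walks. A maximum principle was recently used for a different correlation inequality in \cite{Ho}. Two-sided
differential inequalities for the susceptibility are a standard route to mean-field behaviour: see \cite{Ai,AG}, the
general scheme in \cite{DMPS}, and \cite{Bj} for the quantum Ising model. Hutchcroft \cite{Hu} combines evolution in the
scale with tree bounds to treat hierarchical percolation without a small parameter.

Apart from basic facts on Schr\"odinger operators, we use two results without proof: the Feynman--Kac formula and the
Griffiths inequalities.

\section{Setup and the Theorem}

Fix an integer $\varkappa\ge2$. The blocks of level $n\in\mathbb{N}_0$ and their normally scaled fluctuation operators
are
\[
\Lambda_{n,j}=\{j\varkappa^n,\dots,(j+1)\varkappa^n-1\},\qquad
\Phi_{n,j}=\varkappa^{-n/2}\sum_{l\in\Lambda_{n,j}}\mathfrak{q}_l,\qquad j\in\mathbb{N}_0 .
\]
In $L^2(\mathbb{R}^{\Lambda_{n,j}})$, where $\mathfrak{q}_l$ multiplies by $x_l$ and
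$\mathfrak{p}_l=-i\partial/\partial x_l$, the local Hamiltonians are given by
\begin{equation}\label{ham}
H_{0,l}=\frac{1}{2\mm}\mathfrak{p}_l^2+\frac a2\mathfrak{q}_l^2+b\mathfrak{q}_l^4,\qquad
H_{n,j}=\sum_{i\in\Lambda_{1,j}}H_{n-1,i}-\frac\theta2\varkappa^{-n\delta}\Phi_{n,j}^2 .
\end{equation}
As in \cite{AKKK}, we normalize $\theta=\varkappa^\delta-1$. This loses nothing: the Hamiltonian with coupling $c\theta$
is $c$ times the normalized one with parameters $a/c$, $b/c$, $c\mm$. Blocks of the same level are copies of each other,
so we take $j=0$ and omit this index.

For $0\le\tau_1\le\dots\le\tau_{2k}\le\beta$, the Matsubara functions of the operator
$Q=\varkappa^{-n\alpha/2}\Phi_n$ are
\[
\Gamma_{2k}^{\alpha,\beta,\Lambda_n}(\tau_1,\dots,\tau_{2k})=
\frac{{\rm trace}\left\{Qe^{-(\tau_2-\tau_1)H_n}Q\cdots Qe^{-(\beta-\tau_{2k}+\tau_1)H_n}\right\}}
{{\rm trace}\,e^{-\beta H_n}} .
\]
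They are extended to $[0,\beta]^{2k}$ as symmetric functions.

\begin{theorem}\label{main}
Let $\delta\in(0,1/2)$, and let $a\in\mathbb{R}$, $b>0$, $\mm>0$ satisfy
\begin{equation}\label{cond}
1-a\ge\max\left\{\varepsilon,\ \varepsilon^{(1-\delta)/(1-2\delta)}\right\},\qquad \varepsilon=68\,b/\sqrt{\mm}.
\end{equation}
Then there is $\beta_*\in(0,\infty)$ such that, for every $k\in\mathbb{N}$, the following holds as $n\to\infty$,
uniformly on $[0,\beta]^{2k}$.
\begin{itemize}
\item[(a)] If $\beta=\beta_*$, then
\begin{equation}\label{limit}
\Gamma_{2k}^{\delta,\beta_*,\Lambda_n}=\frac{(2k)!}{k!\,2^k\beta_*^k}
+O\left(\varkappa^{-n\delta}+\varkappa^{-n(1-2\delta)}\right).
\end{equation}
\item[(b)] If $\beta<\beta_*$ and $\alpha>0$, then $\Gamma_{2k}^{\alpha,\beta,\Lambda_n}=O(\varkappa^{-nk\alpha})$.
\end{itemize}
\end{theorem}

The theorem of \cite{AKKK} asserts these limits, without rates, for some choice of the parameters. The choice made there
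has $a<0$ and $b$ small at fixed $\mm$. Condition \eqref{cond} holds for all $a\le0$ and $b\le\sqrt{\mm}/68$. It also
holds for arbitrary $b$ and $\mm$ once $-a$ is large enough.

\section{Euclidean Representation}

We first join the Hamiltonians \eqref{ham} into one family. Put $s_n=\varkappa^{-n\delta}$, so that
$\theta\varkappa^{-n\delta}=s_{n-1}-s_n$. For $n\ge1$ and $s\in[s_n,s_{n-1}]$, set $N=\varkappa^n$ and
\begin{equation}\label{interp}
H(s)=\sum_{i=0}^{\varkappa-1}H_{n-1,i}-\frac{s_{n-1}-s}{2}\,\Phi_n^2
=\sum_{l\in\Lambda_n}H_{0,l}-\frac12\sum_{l,l'\in\Lambda_n}J^s_{ll'}\mathfrak{q}_l\mathfrak{q}_{l'} .
\end{equation}
At $s=s_n$ this is $H_n$, and at $s=s_{n-1}$ it describes $\varkappa$ uncoupled copies of $H_{n-1}$. The symmetric
matrix $J^s$ has nonnegative entries. It is invariant under the permutations of $\Lambda_n$ that map blocks to blocks,
and these act transitively. A completed level $j$ adds $s_{j-1}-s_j$ to each row sum. Together with $s\ge s_n$, this
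gives
\begin{equation}\label{rows}
\sum_{l'}J^s_{ll'}=1-s,\qquad N^{-1}\le s^{1/\delta}.
\end{equation}

Let $\gamma$ be the centered Gaussian measure on continuous $\beta$-periodic paths
$\omega=(\omega_l)_{l\in\Lambda_n}$ whose components are independent with covariance operator
$(1-\mm\,{\rm d}^2/{\rm d}\tau^2)^{-1}$. Write $\av{\cdot}$ for the expectation in the probability measure
\begin{gather}
\nu({\rm d}\omega)={\rm const}\cdot\exp\Big(-\int_0^\beta W(\omega(\tau))\dd\tau\Big)\gamma({\rm d}\omega),\label{nu}\\
W(x)=\sum_l\Big(\frac{a-1}{2}x_l^2+bx_l^4\Big)-\frac12\sum_{l,l'}J^s_{ll'}x_lx_{l'} .\nonumber
\end{gather}
The polynomial $W$ is bounded below, so all moments of $\nu$ are finite and continuous in the time arguments. The
measure is invariant under time shifts, under $\omega\mapsto-\omega$, and under the above permutations. Define
\begin{gather*}
\sigma(\tau)=N^{-1/2}\sum_l\omega_l(\tau),\qquad
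S_{2k}(\tau_1,\dots,\tau_{2k})=\av{\sigma(\tau_1)\cdots\sigma(\tau_{2k})},\\
g(\tau)=S_2(0,\tau),\qquad
u=\int_0^\beta g(\tau)\dd\tau=\av{\xi^2}>0,\qquad \xi=\beta^{-1/2}\int_0^\beta\sigma(\tau)\dd\tau .
\end{gather*}
The Feynman--Kac formula \cite{AKKR,Si} states that $S_{2k}$ is the Matsubara function of $\Phi_n$ for the Hamiltonian
$H(s)$. In particular,
\begin{equation}\label{fk}
\Gamma_{2k}^{\alpha,\beta,\Lambda_n}=N^{-k\alpha}S_{2k}\qquad\text{at } s=s_n .
\end{equation}
A normalized sum of independent copies of a centered process has the covariance of one copy. Hence levels $n$ and $n+1$
give the same $g$ at $s=s_n$, and the susceptibility $u=u(s)$ is well defined on all of $(0,1]$.

\begin{lemma}\label{flat}
For fixed $s$, the susceptibility is continuous in $\beta$. Moreover,
\begin{equation}\label{gu}
\Big|g(\tau)-\frac u\beta\Big|\le\frac{\beta}{2\mm},\qquad g(\tau)\le g(0)\le\frac u\beta+\frac{\beta}{4\mm}.
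\end{equation}
\end{lemma}

\begin{proof}
The operator $H(s)$ has a confining polynomial potential. It therefore has an orthonormal basis of real Schwartz
eigenfunctions $\psi_i$, with eigenvalues $E_i$. With $Z=\sum_ie^{-\beta E_i}$ and $0\le\tau\le\beta$,
\[
g(\tau)=Z^{-1}\sum_ie^{-\beta E_i}\big(\Phi_n\psi_i,\,e^{-\tau(H(s)-E_i)}\Phi_n\psi_i\big).
\]
Integration by parts gives the sum rule
\[
\big(\Phi_n\psi_i,(H(s)-E_i)\Phi_n\psi_i\big)=\frac1{2\mm}\int|\nabla\Phi_n|^2\psi_i^2\dd x=\frac1{2\mm}.
\]
Since $e^{-y}\ge1-y$, we get $g(\tau)\ge g(0)-\tau/2\mm$. The Schwarz inequality gives $g(\tau)\le g(0)$, and averaging
over $\tau$ yields \eqref{gu}. Finally, $Z$ and
\[
Zu/\beta=\sum_{i,j}(\psi_j,\Phi_n\psi_i)^2\int_0^1e^{-\beta[(1-v)E_i+vE_j]}\dd v
\]
are finite convex functions of $\beta\in(0,\infty)$, so they are continuous.
\end{proof}

The other estimates come from classical spins. Let $X$ be a finite set, $\lambda>0$, and $A$ a real symmetric matrix
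with $A_{xy}\ge0$ for $x\ne y$. In the next two statements, $\av{\cdot}$ refers to the probability density on
$\mathbb{R}^X$ proportional to
\begin{equation}\label{class}
\exp\Big(\frac12(\phi,A\phi)-\lambda\sum_x\phi_x^4\Big).
\end{equation}
Let $\mathcal{P}$ be the set of polynomials in $\phi$ with nonnegative coefficients. The Griffiths inequalities read as
follows, see \cite{Gi} or \cite[Section 4.1]{GJ}.

\begin{proposition}\label{gks}
If $F,P\in\mathcal{P}$, then $\av{F}\ge0$ and $\av{FP}\ge\av{F}\av{P}$.
\end{proposition}

Set $G_{xy}=\av{\phi_x\phi_y}$, $\partial_y=\partial/\partial\phi_y$ and $D_x=\sum_yG_{xy}\partial_y$. For a Gaussian
measure, Wick's rule says that $\av{\phi_xF}=\av{D_xF}$.

\begin{lemma}\label{wick}
For all $F\in\mathcal{P}$ and $x\in X$,
\begin{equation}\label{wk}
0\le\av{D_xF}-\av{\phi_xF}\le4\lambda\sum_zG_{xz}\av{D_z^3F}.
\end{equation}
\end{lemma}

\begin{proof}
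For $t\in[0,\infty)^X$ and a polynomial $P$, put
\[
[P]_t=\int P(\phi)\exp\Big(\frac12(\phi,A\phi)-\lambda\sum_z(\phi_z^2+2t_z)^2\Big)\dd\phi,\qquad
\av{P}_t=\frac{[P]_t}{[1]_t}.
\]
The state $\av{\cdot}_t$ is again of the form \eqref{class}, with a different diagonal of $A$. By Proposition \ref{gks},
\begin{equation}\label{mono}
-\frac{\partial}{\partial t_z}\av{P}_t=4\lambda\big(\av{\phi_z^2P}_t-\av{\phi_z^2}_t\av{P}_t\big)\ge0,
\qquad P\in\mathcal{P}.
\end{equation}
For families of functions $f=(f_x(t))_{x\in X}$, define
$(Lf)_x=-\partial f_x/\partial t_x-\sum_yA_{xy}f_y$. Integration by parts in $\phi_x$ shows that, for any polynomial $P$,
\begin{equation}\label{ibp}
f_x=[\phi_xP]_t\quad\Longrightarrow\quad(Lf)_x=[\partial_xP]_t .
\end{equation}

\emph{Maximum principle.} Fix $c>\max_x\sum_yA_{xy}$. Let $f$ be smooth, with $e^{c\sum_zt_z}f_x(t)\to0$ as
$|t|\to\infty$. We claim that $Lf\ge0$ implies $f\ge0$. Otherwise $e^{c\sum_zt_z}f_x(t)$ attains a negative minimum at
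some pair $(x,t)$. There $f_y\ge f_x$ for all $y$. Also $\partial f_x/\partial t_x+cf_x\ge0$, because $t_x$ may be
increased. Hence $(Lf)_x\le(c-\sum_yA_{xy})f_x<0$, a contradiction. All families below have the required decay, since
$[P]_t=O(e^{-4\lambda|t|^2})$.

\emph{Left inequality.} Take $f_x=\big[\phi_x\big(\sum_y\av{\partial_yF}\phi_y-F\big)\big]_t$. Then $f_x(0)/[1]_0$ is the
middle term of \eqref{wk}. By \eqref{ibp} and \eqref{mono},
\begin{equation}\label{Lf}
(Lf)_x=[1]_t\big(\av{\partial_xF}-\av{\partial_xF}_t\big)\ge0,
\end{equation}
and so $f\ge0$.

\emph{Right inequality.} Let $D_{z,t}$ be the operator $D_z$ of the state $\av{\cdot}_t$, and let $P\in\mathcal{P}$.
Apply the left inequality in this state to $\phi_zP$ and to $D_{z,t}P$, and then use \eqref{mono}:
\[
\av{\phi_z^2P}_t-\av{\phi_z^2}_t\av{P}_t\le\av{\phi_zD_{z,t}P}_t\le\av{D_{z,t}^2P}_t\le\av{D_z^2P}.
\]
Insert this in \eqref{mono} with $P=\partial_xF$ and integrate from $0$ to $t$. Then \eqref{Lf} gives
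\[
(Lf)_x\le[1]_t\sum_zt_zC_{zx},\qquad C_{zx}=4\lambda\av{D_z^2\partial_xF}\ge0 .
\]
Now compare $f$ with $h_x=\sum_{y,z}C_{zy}\big(t_z[\phi_x\phi_y]_t+G_{zy}[\phi_x\phi_z]_t\big)$. By \eqref{ibp} and
\eqref{mono},
\[
(Lh)_x=[1]_t\sum_zt_zC_{zx}+[1]_t\sum_yC_{xy}\big(G_{xy}-\av{\phi_x\phi_y}_t\big)\ge(Lf)_x .
\]
Thus $f\le h$. It remains to note that $h_x(0)/[1]_0=\sum_{y,z}G_{xz}G_{zy}C_{zy}$ is the right side of \eqref{wk}.
\end{proof}

We return to the measure $\nu$. Let $\eta=\av{\omega_l(0)^2}$, which does not depend on $l$. Given
$\tau_1,\dots,\tau_{2k}$ and $T\subset\{1,\dots,2k\}$, write $S^T=\av{\prod_{j\notin T}\sigma(\tau_j)}$.

\begin{corollary}\label{block}
One has $S_{2k}\ge0$, $\eta\le g(0)$, and
\begin{gather}
0\le\sum_{j=2}^{2k}g(\tau_1-\tau_j)S^{\{1,j\}}-S_{2k}
\le\frac{24b}{N}\sum_{T\ni1,\ |T|=4}S^T\int_0^\beta\prod_{j\in T}g(\tau_j-\tau)\dd\tau,\label{rec}\\
\eta\,g(\tau-\tau')\le N^{-1/2}\sum_l\av{\omega_l(\tau)^3\sigma(\tau')}\le3\eta\,g(\tau-\tau').\label{cubic}
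\end{gather}
\end{corollary}

\begin{proof}
Let $M$ be a power of $2$, and define $\nu_M$ by replacing the integral in \eqref{nu} with its Riemann sum over the grid
$\{j\beta/M:0\le j<M\}$. The densities ${\rm d}\nu_M/{\rm d}\gamma$ are uniformly bounded and converge pointwise to
${\rm d}\nu/{\rm d}\gamma$, hence also in $L^2(\gamma)$. By the Schwarz inequality, each moment of $\nu_M$ converges to
that of $\nu$ uniformly in the time arguments. So it suffices to prove the assertions for $\nu_M$ and grid times, with
the Riemann sum in place of the integral in \eqref{rec}.

Under $\gamma$, the joint density of the values of $\omega_l$ on the grid is a cyclic product of Mehler kernels
${\rm const}\cdot\exp(c_1vv'-c_2v^2-c_2v'^2)$ with $c_1>0$. Under $\nu_M$, the variables
$\phi_{(l,\tau)}=\omega_l(\tau)$ therefore have a density \eqref{class} with $\lambda=b\beta/M$. In particular,
$S_{2k}\ge0$. By transitivity, $\sum_{l'}\av{\omega_l(\tau)\omega_{l'}(\tau')}$ does not depend on $l$, so it equals
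$g(\tau-\tau')$. This gives $\eta\le g(0)$ and
\[
D_{(l,\tau)}\,\sigma(\tau')=N^{-1/2}g(\tau-\tau').
\]
Use \eqref{wk} with $x=(l,\tau_1)$ and $F=\sigma(\tau_2)\cdots\sigma(\tau_{2k})$, sum over $l$, and divide by $\sqrt N$.
On the right, each of the four factors $g$ comes with $N^{-1/2}$, the site of $z$ takes $N$ values, and $D_z^3$ produces
each set $T$ in $3!$ ways. This is \eqref{rec}. The bounds \eqref{cubic} follow by summing
$G_{yy}G_{xy}\le\av{\phi_x\phi_y^3}\le3G_{yy}G_{xy}$, which holds by Proposition \ref{gks} and \eqref{wk}.
\end{proof}

\section{Proof of the Theorem}

The theorem now reduces to a statement about the susceptibility, which is proved in the next section.

\begin{lemma}\label{crit}
Under the assumptions of Theorem \ref{main}, there is $\beta_*\in(0,\infty)$ such that, as $s\to0$,
\[
s\,u(s)=1+O(s^{1/\delta-2})\quad\text{if }\beta=\beta_*,\qquad u(s)=O(1)\quad\text{if }\beta<\beta_* .
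\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s=s_n=N^{-\delta}$. Iterating the left inequality in \eqref{rec}, we get
\begin{equation}\label{gauss}
0\le S_{2k}\le(2k-1)!!\,g(0)^k .
\end{equation}
For $\beta<\beta_*$, Lemma \ref{crit} and \eqref{gu} show that $g(0)$ is bounded in $n$. Claim (b) follows from
\eqref{fk} and \eqref{gauss}.

For $\beta=\beta_*$, Lemma \ref{crit} and \eqref{gu} give $s\,g(\tau)=1/\beta_*+O(N^{-\delta}+N^{2\delta-1})$ uniformly
in $\tau$. This is \eqref{limit} for $k=1$. Multiply \eqref{rec} by $s^k$. By \eqref{gauss}, the right side becomes
$O(s^kN^{-1}g(0)^{k+2})=O(N^{2\delta-1})$. Thus, uniformly in the time arguments,
\[
s^kS_{2k}=\sum_{j=2}^{2k}s\,g(\tau_1-\tau_j)\cdot s^{k-1}S^{\{1,j\}}+O(N^{2\delta-1}).
\]
Since $s^kS_{2k}=\Gamma_{2k}^{\delta,\beta_*,\Lambda_n}$ and $(2k-1)!!=(2k)!/(k!\,2^k)$, claim (a) follows by induction
on $k$.
\end{proof}

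\section{Proof of Lemma \ref{crit}}

Set $r(s)=1/u(s)$.

\begin{lemma}\label{ode}
The function $r$ is continuous on $(0,1]$ and continuously differentiable on each $[s_n,s_{n-1}]$, where it obeys
\begin{gather}
1-12b\,s^{1/\delta}u\,g(0)\le r'(s)\le1,\label{diff}\\
a-1+s+4b\eta\le r(s)\le a-1+s+12b\,g(0).\label{sd}
\end{gather}
\end{lemma}

\begin{proof}
On $[s_n,s_{n-1}]$ the parameter $s$ enters \eqref{nu} through the factor $\exp(-\frac s2\int_0^\beta\sigma^2\dd\tau)$,
and $W$ is bounded below uniformly in $s$. So $u$ is smooth there, and by shift invariance
$u'=-\frac\beta2\big(\av{\xi^2\sigma(0)^2}-u\,g(0)\big)$. Equivalently,
\[
u'+u^2=\frac12\int_0^\beta\!\!\int_0^\beta\big[g(0)g(\tau-\tau')+2g(\tau)g(\tau')-S_4(0,0,\tau,\tau')\big]\dd\tau\dd\tau' .
\]
By \eqref{rec} with $k=2$, and then by \eqref{rows} and $0\le g\le g(0)$,
\[
0\le u'+u^2\le\frac{12b}{N}\,u^2\int_0^\beta g(\tau)^2\dd\tau\le12b\,s^{1/\delta}u^3g(0).
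\]
Division by $u^2$ gives \eqref{diff}.

Let $e$ be the constant path with all components $(N\beta)^{-1/2}$. Under $\gamma$, the variable $\xi=(\omega,e)_{L^2}$
is standard normal and independent of $\omega-\xi e$. Integration by parts in this one variable gives
$1=\av{\xi^2}+\av{\xi\,\partial_\xi\int_0^\beta W\dd\tau}$. By \eqref{rows}, this reads
\[
1=(a-1+s)u+\frac{4b}{\beta}\int_0^\beta\!\!\int_0^\beta N^{-1/2}\sum_l\av{\omega_l(\tau)^3\sigma(\tau')}\dd\tau\dd\tau' .
\]
By \eqref{cubic}, the last term lies between $4b\eta u$ and $12b\eta u$. Since $\eta\le g(0)$, we obtain \eqref{sd}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crit}]
Put $p=1/\delta-2>0$ and $K=K(\beta)=96b/\beta+12b\beta/\mm$. Define
\[
\mathcal{B}=\{\beta>0:\ r(s)>s\text{ for some }s\in(0,1]\},\qquad
\beta_*=\inf\big((0,\infty)\setminus\mathcal{B}\big).
\]
The set $\mathcal{B}$ is open by Lemma \ref{flat}.

\emph{Step 1: bounds for $\beta\in\mathcal{B}$.} By \eqref{diff}, $r(s)-s$ is nonincreasing. Hence it exceeds a positive
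constant for all small $s$, and $u(s)=O(1)$ as $s\to0$. We claim also that, for $s\in(0,1]$,
\begin{equation}\label{barrier}
Ks^p\le1\quad\Longrightarrow\quad r(s)>s\,(1-Ks^p/2)\ge s/2 .
\end{equation}
At any point $v$ with $r(v)\ge v/2$, the bounds \eqref{gu} and \eqref{diff} give
\begin{equation}\label{boot}
12b\,g(0)\le\frac{K}{4v},\qquad r'(v)\ge1-\frac{Kv^p}{2}.
\end{equation}
If $r(v)\ge v/2$ on all of $(0,s]$, we integrate the second bound and use $r>0$ to get $r(s)>s(1-Ks^p/2)$. Now $r(v)>v$
for small $v$. So a first point $s$ with $r(s)=s/2$, if there is one, must have $Ks^p>1$. This proves \eqref{barrier}.

\emph{Step 2: $\beta_*>0$.} At $s=1$ the oscillators are independent, so $\eta=g(0)\ge u/\beta$. If
$\beta\notin\mathcal{B}$, then $u(1)\ge1$, and \eqref{sd} gives $1\ge r(1)\ge a+4b/\beta$. This fails for all small
$\beta$.

\emph{Step 3: $\beta_*<\infty$.} Take $\beta=3\sqrt{\mm}$, for which $K=\varepsilon$, and
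$s=\min\{1,\varepsilon^{-1/p}\}$. If $\beta\in\mathcal{B}$, then \eqref{barrier}, \eqref{sd} and \eqref{boot} give
\[
s-\frac{\varepsilon s^{p+1}}{2}<r(s)\le a-1+s+\frac{\varepsilon}{4s}.
\]
Therefore $1-a<\varepsilon/s=\max\{\varepsilon,\varepsilon^{1+1/p}\}$, contrary to \eqref{cond}. Thus
$\beta_*\le3\sqrt{\mm}$.

\emph{Step 4: conclusion.} Every $\beta<\beta_*$ lies in $\mathcal{B}$, so $u(s)=O(1)$ by Step 1. Since $\mathcal{B}$ is
open, $\beta_*\notin\mathcal{B}$, which means that $r(s)\le s$ for all $s$ at $\beta=\beta_*$. Fix $s$ with
$K(\beta_*)s^p<1$ and let $\beta\uparrow\beta_*$ in \eqref{barrier}. By Lemma \ref{flat}, at $\beta=\beta_*$ we get
\[
1-K(\beta_*)s^p/2\le r(s)/s\le1 .
\]
Hence $s\,u(s)=1+O(s^p)$.
\end{proof}

Condition \eqref{cond} was used only in Step 3. For arbitrary $a\in\mathbb{R}$ and $b,\mm>0$, the proof therefore gives
an alternative: either $\beta_*<\infty$ and both claims of Theorem \ref{main} hold, or the bound in claim (b) holds at
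every temperature.

\end{document}
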